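# The sign of a central derivative in weight four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f=\eta(3z)^8$ be the newform of weight $4$ and level $9$. We prove that $L'(2,f,\chi)\ge 0$ for every ring class character $\chi$ of every imaginary quadratic field, whenever the root number is $-1$. The same sign follows for all quadratic twists of $f$ with root number $-1$, and for all symmetric cubes with root number $-1$ of elliptic curves over $\mathbb Q$ with $j=0$. These inequalities are predicted by the generalized Riemann hypothesis. The proof combines the weight four Gross–Zagier formula with a Hodge index inequality on the Kuga–Sato threefold of level $3$.

## 1. Introduction

Arithmetic Siegel–Weil formulas, such as Chen's co-rank $1$ formula [Che24], identify derivatives of Eisenstein series with arithmetic degrees of special cycles. A main purpose of such identities is to produce formulas of Gross–Zagier type, which express a central derivative as the height of a cycle (see [Che24, §1.3] and [LL21]).

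For divisors on a curve, such a formula also determines the sign of the derivative, because Néron–Tate heights are nonnegative. In higher codimension, the signs of both sides are conjectural in general. This paper determines the sign for a complete family of twists in weight four, where the cycles have codimension two.

### 1.1. $L$-functions

Consider the newform
$$f(z)=\eta(3z)^8=q-8q^4+20q^7-70q^{13}+\cdots\in S_4(\Gamma_0(9)).$$
It has complex multiplication by $\mathbb Q(\sqrt{-3})$. The corresponding Hecke character $\psi$ satisfies $\psi((a))=a^3$ for $a\equiv1 \pmod{\sqrt{-3}}$.

Let $K$ be any imaginary quadratic field. A *ring class character* of $K$ means a finite order character $\chi$ of $K^\times\mathbb A_{\mathbb Q}^\times\backslash\mathbb A_K^\times$. We write $L(s,f,\chi)$ for the $L$-function of the base change of $f$ to $K$, twisted by $\chi$. It is real on the real axis, and its center is $s=2$.

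Suppose the root number is $-1$. The function is positive for large real $s$, and the Riemann hypothesis forbids real zeros with $s>2$. It therefore predicts $L'(2,f,\chi)\ge0$.

### 1.2. Heights and signs

Nonnegativity of central *values* is known for all newforms with trivial character [Wal85, Guo96], and for symplectic $L$-functions of any degree [LR03]. For central *derivatives* in weight two, it follows from the Gross–Zagier formula [GZ86, YZZ13]. In higher weight, Goldfeld and Huang [GH] use zero-density estimates to obtain the expected sign for infinitely many level one forms. That method does not treat every member of a family. Nonnegativity for every member appears as a hypothesis in, for example, [Law].

S. Zhang [Zha97] expressed higher weight central derivatives as heights of Heegner cycles on Kuga–Sato varieties. He observed that their nonnegativity would follow from the Hodge index conjectures of Beilinson and Gillet–Soulé [Bei87, GS94]. Qiu [Qiu] extended Zhang's formula to arbitrary level and character.

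The Hodge index conjecture is known for divisors [Fal84, Hri85, Mor96]; see [Kün95] for other cases. The motive of $f$ has Hodge types $(3,0)$ and $(0,3)$, so it is not a twist of a factor of $H^1$ of any curve.

### 1.3. Nonnegativity of central derivatives

The following is our main theorem.

**Theorem A.** *Let $K$ be any imaginary quadratic field, and let $\chi$ be any ring class character of $K$ such that $L(s,f,\chi)$ has root number $-1$. Then*
$$L'(2,f,\chi)\ge0.$$

There is no hypothesis on the discriminant of $K$ or on the conductor of $\chi$. For a fundamental discriminant $d$, write $f_d$ for the newform attached to the quadratic twist of $f$ by $d$.

**Corollary 1.1.**

1. *If $f_d$ has root number $-1$, then $L'(2,f_d)\ge0$.*
2. *Let $C$ be an elliptic curve over $\mathbb Q$ with $j(C)=0$. If $L(s,\mathrm{Sym}^3C)$ has root number $-1$, then $L'(2,\mathrm{Sym}^3C)\ge0$.*
3. *Let $\chi$ be a ring class character of $\mathbb Q(\sqrt{-3})$. If $\psi\chi$ has root number $-1$ and $L(2,\psi\overline\chi)\neq0$, then $L'(2,\psi\chi)\ge0$.*

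We deduce Theorem A from an inequality for heights. Let $E$ be the Fermat cubic, with its action of $\mathcal O=\mathbb Z[\omega]$, where $\omega=e^{2\pi i/3}$. Set
$$A=E^3,\qquad G=\{(g_1,g_2,g_3)\in\mu_3^3 : g_1g_2g_3=1\}\subseteq\operatorname{Aut}(A).$$

**Theorem B.** *Let $X$ be a smooth projective threefold over $\overline{\mathbb Q}$ which receives a $G$-invariant dominant rational map $A\dashrightarrow X$. Then $\langle z,z\rangle\ge0$ for every admissible $z\in \mathrm{CH}^2(X)_{\mathbb C}$.*

Here $\langle-,-\rangle$ is the Beilinson–Bloch height pairing, extended to a Hermitian form. Admissibility is the usual condition under which this pairing is defined; see Section 2.3.

**Remark 1.2.** We fall short of the expected statement for arbitrary newforms. Theorem A concerns the twists of one CM form, and we do not prove that the height pairing is nondegenerate. Complex multiplication is used to form linear combinations of points with complex coefficients. The particular form $f$ is used because its whole Kuga–Sato threefold is dominated by $A$, as was found by Schoen [Sch86].

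### 1.4. Sketch

Theorem B reduces to a statement about $G$-invariant effective $1$-cycles $Z$ on $A$. The relevant height is $-2\Theta$, where $\Theta$ is the arithmetic intersection number of three Poincaré classes on $Z\times Z$. We must show $\Theta\le0$.

Fix $r\ge1$ and set $N=3r-1$. An $r\times N$ complex matrix determines $r$ nef classes on $E^N$, hence $N+1$ nef classes on $A^N$. Their intersection number on $Z^N$ is nonnegative. Up to a positive factor, it equals
$$H\,S_1+\Theta\,S_2, \tag{1.1}$$
where $H$ depends only on $Z$, and $S_1,S_2$ are explicit sums of products of minors.

For a Vandermonde matrix with suitable phases in its columns, every term of $S_2$ is negative. We average over the $N$ nodes, chosen independently on the Riemann sphere. The average of $-S_2$ then exceeds that of $S_1$ by a factor of at least $\frac{27}{64}r^{1/4}$. Letting $r\to\infty$ gives $\Theta\le0$.

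The use of nef line bundles on powers of a curve to bound heights of codimension two cycles goes back to S. Zhang [Zha10], R. de Jong [dJo18], and Wilms [Wil22]. Their inequalities retain an extra term, which corresponds to $H$ in (1.1). Our choice of matrices is modeled on the Kalmeyer–Laughlin wave function [KL87]. The estimate in Section 4.2 is an elementary form of the algebraic long-range order of Girvin–MacDonald [GM87], and the moment computation is that of Kostlan [Kos92], carried out on the sphere.

### 1.5. Outline

Part 1 proves Theorem B. Section 2 recalls the height pairing, Section 3 proves the expansion (1.1), Section 4 estimates its two terms, and Section 5 compares $\Theta$ with the Beilinson–Bloch height.

Part 2 concerns $L$-functions. Section 6 constructs the map from $A$ to the Kuga–Sato threefold. Theorem A and Corollary 1.1 are proved in Section 7.

# Part 1. Heights

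## 2. Setup

Chow groups have real coefficients unless otherwise indicated. A *model* is a projective flat scheme over $\mathcal O_k$, for a number field $k$. All arithmetic degrees are divided by $[k:\mathbb Q]$. We use the arithmetic intersection theory of [GS90, BGS94].

### 2.1. Heights of cycles

Let $V$ be a $d$-cycle on the generic fiber of a model. We write $(\widehat y\mid V)$ for the height of its Zariski closure with respect to $\widehat y$. Here $\widehat y$ is a product of $d+1$ Hermitian line bundles or, on a regular model, a class in $\widehat{\mathrm{CH}}{}^{d+1}$.

A Hermitian line bundle is *nef* if it has semipositive curvature and nonnegative degree on every one-dimensional integral closed subscheme. We use two standard facts [Zha95], [Mor00, §§1–2].

**(H1)** If $L_0,\dots,L_d$ are nef and $V$ is effective, then $(L_0\cdots L_d\mid V)\ge0$.

**(H2)** Let $q\colon\mathcal V\to\mathcal W$ be a morphism of integral models, with generic fibers $V,W$ of dimensions $d\ge e$. Then
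$$(q^*L_0\cdots q^*L_e\cdot M_1\cdots M_{d-e}\mid V)=\delta\cdot(L_0\cdots L_e\mid W),$$
where $\delta$ is the degree of $M_1\cdots M_{d-e}$ on the generic fiber of $q$. In particular, a product with $e+2$ factors pulled back from $\mathcal W$ has height $0$.

### 2.2. Flat classes

Let $\mathcal X$ be a regular model with generic fiber of dimension $n$. A class $\widehat y\in\widehat{\mathrm{CH}}{}^p(\mathcal X)$ is *flat* if its curvature form $\operatorname{curv}(\widehat y)$ vanishes and it has degree $0$ on every $p$-dimensional subvariety of every closed fiber.

For any $\widehat y$ and any class $\widehat w=(\mathcal Z,g)$ of codimension $n+1-p$, the number $\widehat\deg(\widehat w\cdot\widehat y)$ is the sum of the height of $\mathcal Z$ and the normalized integral of $g\wedge\operatorname{curv}(\widehat y)$ [BGS94, §2.3]. Consequently
$$\widehat\deg(\widehat w\cdot\widehat y)=(\widehat y\mid w)\qquad\text{if $\widehat y$ is flat,} \tag{2.1}$$
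where $w$ is any cycle representing the restriction of $\widehat w$ to the generic fiber. Thus pairing with a flat class depends only on the generic Chow class.

Flat classes are preserved by pullback and by multiplication with arbitrary classes. They can also be pushed forward along any morphism $q$ of regular models, by $q_*(\mathcal Z,g)=(q_*\mathcal Z,q_*g)$. No smoothness assumption on $q$ is needed, since the curvature remains zero. The description of $\widehat\deg$ above gives
$$\widehat\deg(q_*\widehat y\cdot\widehat w)=\widehat\deg(\widehat y\cdot q^*\widehat w). \tag{2.2}$$
Taking $\widehat w$ vertical shows that $q_*\widehat y$ is flat.

### 2.3. The height pairing

Let $X$ be a smooth projective variety of dimension $n$ over $\overline{\mathbb Q}$. We descend $X$ and any given cycles to a number field. A class $z\in\mathrm{CH}^p(X)$ is *admissible* if there is an alteration $X'\to X$ and a regular model of $X'$ on which the pullback of $z$ has a flat lift $\widehat z$. Admissible classes are homologically trivial.

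For admissible $z,z'$ of codimensions $p$ and $n+1-p$, set
$$\langle z,z'\rangle=\frac{\widehat\deg(\widehat z\cdot\widehat z')}{\deg(X'/X)}.$$
By de Jong's theorem [dJ96], any finite collection of such models is dominated by another. The pairing is therefore well-defined, by (2.1) and (2.2). This is the Beilinson–Bloch height pairing [Bei87, Blo84], with no sign factor inserted. On a curve, the theorem of Faltings and Hriljac gives
$$\langle D,D\rangle\le0. \tag{2.3}$$

The next two lemmas are standard; compare [Bei87, §4] and [Kün95].

**Lemma 2.1.** *Let $\Gamma$ be a correspondence from $X$ to $Y$. Then $\Gamma_*$ preserves admissibility, and $\langle\Gamma_*z,z'\rangle=\langle z,\Gamma^*z'\rangle$ for admissible $z,z'$ of the appropriate codimensions.*

*Proof.* Choose alterations of $X$ and $Y$ with regular models $\mathcal X'$ and $\mathcal Y'$, carrying flat lifts of the given classes. Choose a regular alteration $\mathcal T$ of each irreducible component of $\mathcal X'\times\mathcal Y'$, and weight it by the inverse of its degree. Lift the pullback of $\Gamma$ to an arithmetic class $\widehat\Gamma$ on each $\mathcal T$.

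The weighted pushforward of $\widehat\Gamma\cdot\widehat z$ to $\mathcal Y'$ is flat, and lifts $\deg(X'/X)$ times the pullback of $\Gamma_*z$. This proves admissibility. By (2.2), both pairings equal the weighted degree of $\widehat\Gamma\cdot\widehat z\cdot\widehat z'$, divided by $\deg(X'/X)\deg(Y'/Y)$. ∎

**Lemma 2.2.** *Let $\beta\colon Y'\to Y$ be the blow-up of a smooth projective threefold at a point or along a smooth curve. For every admissible $z\in\mathrm{CH}^2(Y')$, we have $\langle z,z\rangle\ge\langle\beta_*z,\beta_*z\rangle$.*

*Proof.* For a point, $z-\beta^*\beta_*z$ is a multiple of a line in the exceptional plane. It is homologically trivial, hence zero. Lemma 2.1 then gives equality.

For a curve $C$, let $j$ be the inclusion of the exceptional divisor and $p$ its projection to $C$. Set $D=p_*j^*z$. The blow-up formula for Chow groups gives $z=\beta^*\beta_*z-j_*p^*D$. By Lemma 2.1,
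$$\langle z,z\rangle=\langle\beta_*z,\beta_*z\rangle-\langle D,D\rangle.$$
Now apply (2.3). ∎

## 3. Canonical heights on powers of the Fermat cubic

### 3.1. A Hermitian matrix of line bundles

We take $E\colon x_1^3+x_2^3+x_3^3=0$ with origin $(1:-1:0)$, and let $\omega$ act by $x_3\mapsto\omega x_3$. Choose a number field $k\ni\omega$ over which $E$ has good reduction everywhere. Write $\mathcal E$ and $\mathcal A=\mathcal E^3$ for the abelian schemes over $\mathcal O_k$. We enlarge $k$ as needed.

Let $\theta$ be the line bundle of the zero section of $\mathcal E$, with a metric of translation-invariant curvature, twisted by a class from the base so that it is trivial along the zero section. It is invariant under $\mathcal O^\times$ and satisfies the theorem of the cube. Its height function is the Néron–Tate height, so it is nef. Since $[2]^*\theta=4\theta$ and $\deg[2]=4$, we have $(\theta^2\mid E)=0$.

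For $a\in\mathcal O^N$, let $\theta_a$ be the pullback of $\theta$ along
$$\mathcal E^N\to\mathcal E,\qquad (P_j)_j\mapsto\textstyle\sum_j a_jP_j.$$
The map $a\mapsto\theta_a$ is quadratic and is invariant under multiplication by $\omega$. It is therefore Hermitian. That is, there are unique classes $m_{ij}\in\widehat{\mathrm{Pic}}(\mathcal E^N)\otimes\mathbb C$ with $m_{ji}=\overline{m_{ij}}$ and
$$\theta_a=\sum_{i,j}a_i\overline a_j\,m_{ij}. \tag{3.1}$$
We use (3.1) to define $\theta_a$ for all $a\in\mathbb C^N$.

The following properties are immediate from (3.1).

* The class $m_{ii}$ is the pullback $\theta_i$ of $\theta$ from the $i$-th factor.
* For $i\ne j$, the class $m_{ij}$ is pulled back from the factors $i,j$, and is trivial on both coordinate axes.
* For $i\ne j$, a unit $g\in\mathcal O^\times$ acting on the $i$-th factor multiplies $m_{ij}$ by $g$ and $m_{ji}$ by $\overline g$.

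We write $x\equiv y$ if the polynomials $x,y$ in Hermitian line bundles give the same height to every cycle, after any pullback and after multiplication by any further Hermitian line bundles.

Let $a$ be an $r\times N$ complex matrix with rows $a^{(1)},\dots,a^{(r)}$. For ordered lists $R=(i_1,\dots,i_r)$ and $R'=(j_1,\dots,j_r)$, let $p(R)$ be the minor of $a$ with columns $R$, and set $m_{R,R'}=\prod_\nu m_{i_\nu j_\nu}$.

**Lemma 3.1.** *Up to $\equiv$, the class $m_{R,R'}$ is alternating in $R$ and in $R'$. Moreover,*
$$\prod_{\nu=1}^r\theta_{a^{(\nu)}}\equiv\sum_{R,R'}p(R)\overline{p(R')}\,m_{R,R'}, \tag{3.2}$$
*where $R,R'$ run over the $r$-element subsets of $\{1,\dots,N\}$, each ordered arbitrarily.*

*Proof.* By (H2) and $(\theta^2\mid E)=0$, we have $\theta_b^2\equiv0$ for all $b\in\mathcal O^N$. Comparing coefficients of this polynomial in $b$ and $\overline b$ gives
$$m_{ij}m_{kl}+m_{il}m_{kj}\equiv0$$
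for all indices. This is the first claim. The second follows by expanding the product using (3.1). ∎

### 3.2. An expansion formula

On $\mathcal A^N=(\mathcal E^N)^3$ there are three copies of the preceding classes. We distinguish them by a superscript $c\in\{1,2,3\}$. On $\mathcal A^2$, set
$$\mu=m^1_{12}\,m^2_{12}\,m^3_{12}.$$
For $1$-cycles $Z,Z'$ on $A$, define
$$\Theta(Z,Z')=(\mu\mid Z\times Z').$$
Exchanging the two factors conjugates $\mu$. Hence $\Theta(Z):=\Theta(Z,Z)$ is real. We also set $d_c=\deg(\theta^c|_Z)$ and
$$H(Z)=d_1(\theta^2\theta^3\mid Z)+d_2(\theta^1\theta^3\mid Z)+d_3(\theta^1\theta^2\mid Z),$$
where superscripts again label the factors of $A$.

From now on $N=3r-1$. For an $r\times N$ matrix $a$, define
$$S_1(a)=\sum_j\ \sum_{(I_1,I_2,I_3)}|p(I_1)|^2\,|p(I_2,j)|^2\,|p(I_3,j)|^2,$$
$$S_2(a)=\sum_{i\ne j}\ \sum_{(I_1,I_2,I_3)}\ \prod_{c=1}^3p(I_c,i)\,\overline{p(I_c,j)}.$$
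In $S_1$, the inner sum is over ordered partitions of the complement of $\{j\}$ into sets of sizes $r,r-1,r-1$. In $S_2$, it is over ordered partitions of the complement of $\{i,j\}$ into three sets of size $r-1$. The notation $(I,j)$ means the increasing list $I$ followed by $j$.

**Proposition 3.2.** *For every $G$-invariant $1$-cycle $Z$ on $A$, we have*
$$\Bigl(\prod_{c=1}^3\prod_{\nu=1}^r\theta^c_{a^{(\nu)}}\Bigm| Z^N\Bigr)=(d_1d_2d_3)^{r-1}\bigl(H(Z)\,S_1(a)+\Theta(Z)\,S_2(a)\bigr). \tag{3.3}$$

*Proof.* Apply (3.2) for each $c$, and consider a monomial $M=\prod_c m^c_{R_c,R'_c}$ with $(M\mid Z^N)\neq0$. For an index $j$, set
$$e_c(j)=\mathbf 1_{R_c}(j)-\mathbf 1_{R'_c}(j),\qquad v(j)=\sum_c\bigl(\mathbf 1_{R_c}(j)+\mathbf 1_{R'_c}(j)\bigr).$$

An element $g\in G$ acting on the $j$-th factor of $A^N$ fixes $Z^N$ and multiplies $M$ by $\prod_cg_c^{e_c(j)}$. This character of $G$ must be trivial. Since $e_c(j)\in\{0,\pm1\}$, we get $e_1(j)=e_2(j)=e_3(j)$. If the common value is $\pm1$, then $v(j)=3$. If it is $0$, then $v(j)$ is even.

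We cannot have $v(j)=0$, since then $M$ would be pulled back from $\mathcal A^{N-1}$ and would have height $0$ by (H2). Thus $v(j)\ge2$ for all $j$. On the other hand,
$$\sum_j(v(j)-2)=6r-2N=2,\qquad\sum_je_c(j)=0.$$
This leaves two cases.

*Case 1.* One index $j$ has $v(j)=4$, and all others have $v=2$. Then $R_c=R'_c$ for all $c$, and
$$M\equiv\theta^{b}_j\theta^{b'}_j\prod_{l\ne j}\theta_l^{c(l)}$$
for distinct $b,b'$. The function $c(l)$ takes each of the values $b,b'$ exactly $r-1$ times, and takes the remaining value $b''$ exactly $r$ times. By (H2), the height of $M$ is $(d_1d_2d_3)^{r-1}d_{b''}(\theta^b\theta^{b'}\mid Z)$. For each of the three choices of $b''$, the coefficients of these monomials add up to $S_1(a)$.

*Case 2.* One index $i$ has $e_c(i)=1$, one index $j$ has $e_c(j)=-1$, and all others have $v=2$. Then we may write $R_c=(I_c,i)$ and $R'_c=(I_c,j)$, so that
$$M=m^1_{ij}m^2_{ij}m^3_{ij}\prod_c\prod_{l\in I_c}\theta^c_l.$$
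By (H2), its height is $(d_1d_2d_3)^{r-1}\Theta(Z)$. The coefficients add up to $S_2(a)$. ∎

**Corollary 3.3.** *Suppose in addition that $Z$ is effective and $d_1d_2d_3>0$. Then*
$$H(Z)\,S_1(a)+\Theta(Z)\,S_2(a)\ge0$$
*for every complex $r\times(3r-1)$ matrix $a$.*

*Proof.* If $a$ has entries in $\mathcal O$, all the line bundles in (3.3) are nef, so (H1) applies. By homogeneity the inequality holds for entries in $\mathbb Q(\omega)$, which is dense in $\mathbb C$. ∎

## 4. Vandermonde matrices

### 4.1. Choice of phases

Represent points of $\mathbb P^1(\mathbb C)$ by unit vectors $z=(x,y)$, and write $[z,z']=xy'-yx'$. The absolute value of this bracket depends only on the two points. Set
$$\Psi(z_1,\dots,z_r)=\prod_{k<l}\bigl|[z_k,z_l]\bigr|.$$
For an index set $I$, we write $z_I$ for the tuple $(z_l)_{l\in I}$.

**Lemma 4.1.** *Let $z_1,\dots,z_N$ be distinct points of $\mathbb P^1(\mathbb C)$. There is an $r\times N$ matrix $a$ such that $|p(R)|=\Psi(z_R)$ for all $R$, and such that every term of $S_2(a)$ is a negative real number.*

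*Proof.* Set $B_i=\prod_{l\ne i}[z_l,z_i]$, and choose $t_i$ of absolute value $1$ with $t_i^3B_i>0$. Take the $i$-th column of $a$ to be
$$t_i\cdot(x_i^{r-1},\ x_i^{r-2}y_i,\ \dots,\ y_i^{r-1}).$$
For $|I|=r-1$, the Vandermonde identity gives
$$p(I,i)=V(I)\,t_i\prod_{l\in I}[z_l,z_i],\qquad V(I)=\prod_{l\in I}t_l\prod_{\substack{k<l\\k,l\in I}}[z_k,z_l].$$
This proves the claim about absolute values.

If $I_1,I_2,I_3$ partition the complement of $\{i,j\}$, then
$$\prod_cp(I_c,i)=\frac{t_i^3B_i}{[z_j,z_i]}\prod_cV(I_c).$$
The same formula holds with $i$ and $j$ exchanged. Since $[z_j,z_i]=-[z_i,z_j]$, we obtain
$$\prod_cp(I_c,i)\,\overline{p(I_c,j)}=-\frac{|B_i|\,|B_j|}{|[z_i,z_j]|^2}\prod_c|V(I_c)|^2<0.\qquad∎$$

### 4.2. Moments

We write $\mathbb E$ for expectation over independent points of $\mathbb P^1(\mathbb C)$, distributed according to the $SU(2)$-invariant probability measure. Set $n=r-1$, and define
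$$F(z,z')=\mathbb E_{z_1,\dots,z_n}\bigl[\Psi(z_1,\dots,z_n,z)\,\Psi(z_1,\dots,z_n,z')\bigr].$$
By invariance, $D:=F(z,z)$ does not depend on $z$.

**Lemma 4.2.** *For $r\ge2$, we have $\mathbb E\,F(z,z')\ge\frac34\,r^{-1/4}D$.*

*Proof.* Put
$$W=\prod_{k<l\le n}|[z_k,z_l]|^2,\qquad P(z)=\prod_{l\le n}|[z_l,z]|,\qquad J(s)=\mathbb E\bigl[W\,P(z)^s\bigr].$$
Then $D=J(2)$ and $\mathbb E\,F=\mathbb E\bigl[W\cdot(\mathbb E_zP(z))^2\bigr]$. By Cauchy–Schwarz,
$$J(1)^2\le J(0)\cdot\mathbb E\,F. \tag{4.1}$$

To compute $J(s)$, we may fix $z=(1,0)$, so that $P(z)=\prod_l|y_l|$. We have $W=|\det(x_l^{n-k}y_l^{k-1})_{k,l}|^2$. The monomials $x^{n-k}y^{k-1}$ are orthogonal for the weight $|y|^s$, and $u=|y|^2$ is uniformly distributed on $[0,1]$. Expanding the determinant therefore gives
$$J(s)=n!\prod_{k=1}^n\int_0^1u^{k-1+s/2}(1-u)^{n-k}\,du=n!\prod_{k=1}^n\frac{\Gamma(k+s/2)\,\Gamma(n+1-k)}{\Gamma(n+1+s/2)}.$$
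It follows that
$$\frac{J(1)^2}{J(0)J(2)}=\prod_{k=1}^n\frac{\gamma(k)}{\gamma(n+1)},\qquad\gamma(k):=\frac{\Gamma(k+1/2)^2}{\Gamma(k)\Gamma(k+1)}. \tag{4.2}$$

Log-convexity of $\Gamma$ gives $\gamma(n+1)\le1$. For a lower bound, set $b_k=\gamma(k)/(1-\frac1{4k})$. Then $b_k\to1$, and
$$\frac{b_{k+1}}{b_k}=\frac{(k+\frac12)^2(k-\frac14)}{k^2(k+\frac34)}=\frac{k^3+\frac34k^2-\frac1{16}}{k^3+\frac34k^2}<1.$$
Hence $b_k\ge1$, that is, $\gamma(k)\ge1-\frac1{4k}$. Bernoulli's inequality gives $1-\frac1{4k}\ge(1-\frac1k)^{1/4}$. Using this for $k\ge2$, we see that (4.2) is at least $\frac34n^{-1/4}$. The lemma follows from (4.1). ∎

### 4.3. The sign of $\Theta$

**Proposition 4.3.** *For every $G$-invariant $1$-cycle $w$ on $A$, we have $\Theta(w)\le0$.*

*Proof.* (*Step 1: Pass to an effective cycle*) Write $w=Z_+-Z_-$, with $Z_\pm$ effective and $G$-invariant. Let $Z_0$ be the sum of the three coordinate axes of $A$, and set
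$$Z=Z_++[-1]_*Z_-+Z_0.$$
Applying $[-1]$ to either factor of $A^2$ multiplies $\mu$ by $-1$. On the product of a coordinate axis with $A$, two of the three factors of $\mu$ are trivial. Thus $\Theta(Z)=\Theta(w)$. The cycle $Z$ satisfies the hypotheses of Corollary 3.3.

(*Step 2: Average*) For distinct $z_1,\dots,z_N$, take the matrix $a$ from Lemma 4.1. Then $S_1(a)$ and $-S_2(a)$ are sums of products of values of $\Psi$. We average over the $N$ points.

In each term, the tuples $z_{I_1},z_{I_2},z_{I_3}$ are independent. So each term of $S_1$ has expectation $D^3$, and each term of $-S_2$ has expectation $\mathbb E[F^3]$. The numbers of terms are
$$n_1=\frac{N!}{r!\,((r-1)!)^2},\qquad n_2=\frac{N!}{((r-1)!)^3}=r\,n_1.$$
Averaging Corollary 3.3 and dividing by $n_1D^3$, we obtain
$$H(Z)\ge r\,\frac{\mathbb E[F^3]}{D^3}\,\Theta(Z).$$

(*Step 3: Finish*) Since $F\ge0$, we have $\mathbb E[F^3]\ge(\mathbb E\,F)^3$. If $\Theta(Z)>0$, Lemma 4.2 would give
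$$H(Z)\ge\tfrac{27}{64}\,r^{1/4}\,\Theta(Z)\qquad\text{for all } r\ge2.$$
This is impossible, because $H(Z)$ does not depend on $r$. ∎

## 5. The Hodge index inequality

### 5.1. Comparison of heights

**Proposition 5.1.** *Let $w$ be a $G$-invariant $1$-cycle on $A$ whose class is admissible. Then $\langle w,w\rangle=-2\,\Theta(w)$.*

*Proof.* Pushing forward from a regular model which dominates $\mathcal A$, we obtain a flat lift $\widehat w$ on $\mathcal A$. The class $\widehat u=p_1^*\widehat w\cdot p_2^*\widehat w$ on $\mathcal A^2$ is flat.

(*Step 1: Expand the diagonal*) The diagonal of $E^2$ is the pullback of the origin under the difference map. By (3.1), the class of the diagonal $\Delta\subseteq A^2$ is therefore lifted by
$$\widehat\delta=\prod_{c=1}^3\bigl(\theta^c_1+\theta^c_2-m^c_{12}-m^c_{21}\bigr).$$
By (2.1), we have $\langle w,w\rangle=(\widehat u\mid\Delta)=\widehat\deg(\widehat u\cdot\widehat\delta)$.

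Let $M$ be a monomial in $\widehat\delta$. The class $p_2^*\widehat w\cdot M$ is flat, and $g^*\widehat w$ has the same generic class as $\widehat w$ for $g\in G$. So $\widehat\deg(\widehat u\cdot M)$ vanishes unless $G$, acting on the first factor, fixes $M$. The remaining monomials are $-\mu$, $-\overline\mu$, and the products of three classes $\theta_i^c$.

In a product of the last kind, two of the classes come from the same factor of $A^2$. Their product with $w$ lies in $\mathrm{CH}^4(A)=0$, and the rest of $\widehat u\cdot M$ is flat. Such a monomial contributes $0$ by (2.1). Therefore
$$\langle w,w\rangle=-2\operatorname{Re}\widehat\deg(\widehat u\cdot\mu). \tag{5.1}$$

(*Step 2: Remove Green currents and vertical components*) Write $w=\sum_Cn_C[C]$. For each $C$, let $\mathcal C\to\mathcal A$ be a regular model of its normalization. The scheme $\mathcal C\times\mathcal A$ is regular. Let $\widehat y_C\in\widehat{\mathrm{CH}}{}^2(\mathcal A)_{\mathbb C}$ be the pushforward of $\mu|_{\mathcal C\times\mathcal A}$ to $\mathcal A$.

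We claim that $\widehat y_C$ is flat. The curvature of $m^c_{12}$ is translation-invariant and trivial on both axes, so it has degree $1$ in each factor. The curvature of $\mu$ thus has degree $3$ in the first factor, and vanishes on $C\times A$. Likewise, on a closed fiber the étale cohomology class of $\mu$ lies in $H^3\otimes H^3$. It has degree $0$ on the product of a curve and a surface. This proves the claim.

The class $\widehat y=p_{1*}(\mu\cdot p_2^*\widehat w)$ is flat as well. Applying (2.1) twice, together with base change and the projection formula, gives
$$\widehat\deg(\widehat u\cdot\mu)=(\widehat y\mid w)=\sum_Cn_C\,\widehat\deg(\widehat w\cdot\widehat y_C)=\sum_Cn_C\,(\widehat y_C\mid w)=\Theta(w).$$
Substituting in (5.1) finishes the proof. ∎

### 5.2. Proof of Theorem B

The pairing is real and symmetric, so it suffices to treat $z$ with real coefficients. By Hironaka's theorem, there is a composition $\beta\colon Y\to A$ of blow-ups at points and smooth curves such that the given rational map becomes a morphism $\pi\colon Y\to X$.

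Set $w=\beta_*\pi^*z$. This class is admissible by Lemma 2.1. It is the pullback of $z$ by the closure of the graph of $A\dashrightarrow X$, so it is $G$-invariant. After averaging over $G$, we may represent it by a $G$-invariant cycle. Lemmas 2.1 and 2.2 and Propositions 5.1 and 4.3 give
$$\deg(\pi)\,\langle z,z\rangle=\langle\pi^*z,\pi^*z\rangle\ge\langle w,w\rangle=-2\,\Theta(w)\ge0.\qquad∎$$

# Part 2. Central derivatives

## 6. The Kuga–Sato threefold of level $3$

In this part, $N\ge3$ denotes a level. We write $Y(N)$ for the Kuga–Sato threefold over $X(N)$, that is, the canonical desingularization of the fiber square of the universal generalized elliptic curve.

### 6.1. The Hesse pencil

Over each geometric component of $X(3)$, the universal elliptic curve is the Hesse pencil
$$u_1^3+u_2^3+u_3^3=t\,u_1u_2u_3.$$
Thus each geometric component $X$ of $Y(3)$ is birational to the variety of pairs of points $(u,v)$ on a common smooth member of the pencil. Schoen [Sch86] showed that $X$ is dominated by $E^3$. We give a direct proof, which also supplies the invariance that we need.

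**Proposition 6.1.** *There is a $G$-invariant dominant rational map $A\dashrightarrow X$.*

*Proof.* Write a point of $A$ as a $3\times3$ matrix $(x_{ij})$ whose rows lie on the Fermat cubic. Consider the even and odd terms of its determinant:
$$u=(x_{11}x_{22}x_{33},\ x_{12}x_{23}x_{31},\ x_{13}x_{21}x_{32}),$$
$$v=(x_{12}x_{21}x_{33},\ x_{11}x_{23}x_{32},\ x_{13}x_{22}x_{31}).$$
We have $u_1u_2u_3=v_1v_2v_3$. The rows of $(x_{ij}^3)$ sum to zero, so $\sum u_i^3-\sum v_i^3=\det(x_{ij}^3)=0$. Hence $u$ and $v$ lie on the same Hesse cubic. Call the resulting rational map $\phi$.

To prove dominance, take a general pair $(u,v)$ on a common Hesse cubic. Scale it so that $u_1u_2u_3=v_1v_2v_3$; then also $\sum u_i^3=\sum v_i^3$. The matrix
$$x=\begin{pmatrix}u_1/v_3&u_2&1\\ v_1/u_2&v_3&1\\ 1&u_2u_3/v_1&1\end{pmatrix}$$
has the prescribed six terms. So $(x_{ij}^3)$ has a nonzero kernel vector $(c_1^3,c_2^3,c_3^3)$.

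If some $c_j$ vanished, two columns of $(x_{ij}^3)$ would be proportional, which would force $u_a^3=v_b^3$ for some $a,b$. This fails for a general pair, because $u_a^3/(u_1u_2u_3)$ is nonconstant on a smooth Hesse cubic. Multiplying the $j$-th column of $x$ by $c_j$ therefore gives a point of $A$ which maps to $(u,v)$.

An element $(g_1,g_2,g_3)\in G$ multiplies $x_{i3}$ by $g_i$, so it acts on both $u$ and $v$ by $\operatorname{diag}(g_3,g_2,g_1)$. This matrix preserves each Hesse cubic, and it is either scalar or has three distinct entries. In the second case it has order $3$ and no fixed point on the cubic, so it is a translation by a $3$-torsion point. The composite of $\phi$ with fiberwise multiplication by $3$ is thus $G$-invariant and dominant. ∎

### 6.2. CM cycles

A CM point of $X(N)$, with elliptic curve $E'$, determines a *CM cycle* in the fiber $E'\times E'$ of $Y(N)$. Up to a scalar, it is the antisymmetrization of
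$$\Gamma_{\sqrt{-D}}-E'\times\{0\}-D\cdot\{0\}\times E',$$
where $\Gamma_{\sqrt{-D}}$ is the graph of an endomorphism $\sqrt{-D}$ of $E'$.

Suppose $N$ is a product of two coprime integers which are at least $3$. Then CM cycles have flat lifts on regular models of $Y(N)$, and their heights are defined by these lifts [Zha97, §3.1], [Qiu, §2.2]. At other levels, the pairing is defined by pullback to such a level. The cycles avoid the cuspidal fibers, so this pullback can be computed on a resolution of the map between the two threefolds. Hence CM cycles are admissible at every level. Their heights in loc. cit. agree with those of Section 2.3, up to a positive normalizing factor.

**Corollary 6.2.** *Every complex linear combination $Z$ of CM cycles on $Y(3)$ satisfies $\langle Z,Z\rangle\ge0$.*

*Proof.* Apply Theorem B and Proposition 6.1 on each geometric component. ∎

## 7. Nonnegativity

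### 7.1. The Gross–Zagier formula in weight four

Let $h$ be a newform of weight $4$ and trivial character, with automorphic representation $\pi$. Let $\chi$ be a ring class character of an imaginary quadratic field $K\subseteq M_2(\mathbb Q)$. Assume that
$$\operatorname{Hom}_{K_p^\times}(\pi_p\otimes\chi_p,\mathbb C)\ne0\qquad\text{for every prime }p. \tag{7.1}$$

Let $\alpha$ be Waldspurger's Hermitian form on the finite part $\pi^\infty$. It is the product over $p$ of the normalized integrals of matrix coefficients against $\chi_p$ on $K_p^\times/\mathbb Q_p^\times$. It is positive semidefinite, and it is nonzero by (7.1) [Wal85, YZZ13].

Let $U(N)\subseteq \mathrm{GL}_2(\mathbb A_f)$ be the principal congruence subgroup, and let $\varphi$ be a compactly supported right $U(N)$-invariant function on $\mathrm{GL}_2(\mathbb A_f)$. Averaging a CM cycle against $\chi$ and translating by $\varphi$ gives a cycle $Z_{\chi,\varphi}$ on $Y(N)$ [Qiu, §2.2]. By Qiu's modularity theorem, it has a $\pi$-component $Z_{\chi,\varphi,\pi}$. This is a complex linear combination of CM cycles on $Y(N)$, well-defined modulo the kernel of the height pairing.

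**Theorem 7.1** (S. Zhang [Zha97], Qiu [Qiu]). *Under (7.1), there is a constant $c>0$, independent of $\varphi$, such that*
$$\langle Z_{\chi,\varphi,\pi},Z_{\chi,\varphi,\pi}\rangle=c\cdot L'(2,h,\chi)\sum_e\alpha\bigl(\pi(\varphi)e,\pi(\varphi)e\bigr),$$
*where $e$ runs over an orthonormal basis of $(\pi^\infty)^{U(N)}$.*

Zhang proved the formula for newvectors and class group characters under the Heegner hypothesis. The general case is the main theorem of [Qiu], written here in Hermitian form.

### 7.2. Main theorems

*Proof of Theorem A.* Take $h=f$. Let $\Sigma$ be the set of places $v$ at which $\operatorname{Hom}_{K_v^\times}(\pi_v\otimes\chi_v,\mathbb C)=0$. By the theorem of Tunnell and Saito [Tun83, Sai93], the root number of $L(s,f,\chi)$ is $(-1)^{|\Sigma|}$.

The place $\infty$ lies in $\Sigma$, because $\pi_\infty$ is a discrete series and $\chi_\infty$ is trivial. No prime $p\ne3$ lies in $\Sigma$, because $\pi_p$ is a principal series. Since $|\Sigma|$ is odd, we have $\Sigma=\{\infty\}$. So (7.1) holds.

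A conjugate of the level $\Gamma_0(9)$ subgroup contains $U(3)$, so there is a unit vector $e_0\in(\pi^\infty)^{U(3)}$. Its translates span $\pi^\infty$. Since $\alpha$ is nonzero and positive semidefinite, there exists $g\in\mathrm{GL}_2(\mathbb A_f)$ with $\alpha(\pi(g)e_0,\pi(g)e_0)>0$.

Let $\varphi$ be the characteristic function of $gU(3)$. The sum in Theorem 7.1 is then strictly positive. The cycle $Z_{\chi,\varphi,\pi}$ lies on $Y(3)$, so its height is nonnegative by Corollary 6.2. Hence $L'(2,f,\chi)\ge0$. ∎

*Proof of Corollary 1.1.* (1) The function $f(iy)$ is positive for $y>0$, so its Mellin transform shows $L(2,f)>0$. Twisting by the character of $\mathbb Q(\sqrt{-3})$ fixes $f$, so we may assume $3\nmid d$. The root number of $f_d$ is then $\bigl(\frac{d}{-9}\bigr)=\operatorname{sgn}(d)$, so $d<0$. Take $K=\mathbb Q(\sqrt d)$ and $\chi=1$. Since $L(s,f,1)=L(s,f)L(s,f_d)$, Theorem A gives $L(2,f)L'(2,f_d)\ge0$.

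(2) Let $\psi_C$ be the Hecke character of $C$. The curve $C$ is a sextic twist of the Fermat cubic by a rational number, and the cube of the Hecke character of the Fermat cubic is $\psi$. Hence $\psi_C^3$ corresponds to a quadratic twist $f_d$. Decomposing the symmetric cube of an induced representation gives
$$L(s,\mathrm{Sym}^3C)=L(s,f_d)\,L(s-1,C).$$
Exactly one factor has root number $-1$. Its central derivative is nonnegative, by (1) or by the weight two Gross–Zagier formula. The central value of the other factor is nonnegative by [Wal85, Guo96].

(3) For $K=\mathbb Q(\sqrt{-3})$, we have $L(s,f,\chi)=L(s,\psi\chi)L(s,\psi\overline\chi)$. The second factor is the $L$-function of a weight four newform with trivial character. Its central value is nonzero by hypothesis, so this value is positive and the root number of this factor is $+1$. Theorem A now gives $L'(2,\psi\chi)\ge0$. ∎
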